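\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\EF}[1]{\ensuremath{\mathsf{EF}#1}}
\newcommand{\PO}{\ensuremath{\mathsf{PO}}}
\newcommand{\fPO}{\ensuremath{\mathsf{fPO}}}
\newcommand{\eps}{\varepsilon}

\title{\bfseries Fair and Efficient Allocations under Budget Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the division of indivisible goods among agents who have additive valuations and must fit their bundles within individual budgets. Both the value and the size of a good may depend on the agent. Without budgets, some allocation is always envy-free up to one good (\EF{1}) and Pareto optimal. With budgets, \EF{1} alone is now well understood, but the known guarantee that comes with Pareto optimality is only $1/4$-approximate \EF{1}. The two requirements do conflict: for every $k$, a two-agent instance has no feasible allocation that is both \EF{k} and Pareto optimal.

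We prove that two goods of slack remove the conflict. Every instance has an allocation that is exactly \EF{1} and fractionally Pareto optimal, and in which each bundle fits its budget once at most two goods are taken out. One extra good suffices for \EF{2}. No extra good is needed for \EF{1} when the goods have equal sizes. When all goods are small relative to the budgets, we obtain feasible allocations that approximate both \EF{1} and Pareto optimality with a factor tending to one. The results extend to several budgets per agent, and for a fixed number of agents the allocations can be found in polynomial time. The proof uses a market in which an agent begins to count a good only after she holds more than half of it. A dimension count shows that the equilibria of this market round to integral allocations with at most one borderline good per constraint.
\end{abstract}

\section{Introduction}

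A basic theorem of discrete fair division says that fairness and efficiency are compatible. Under additive valuations there is always an allocation that is envy-free up to one good (\EF{1}) and Pareto optimal (\PO) \cite{CKM19}, and even one that no fractional allocation dominates (\fPO) \cite{BKV18}. Efficiency is what keeps such a guarantee from being met by withholding goods or by giving them to agents who have little use for them.

This is a particular concern under constraints. Suppose that research groups share equipment and each group has limited floor space. Some equipment may have to stay unassigned, and the simplest way to end a dispute over a machine is to leave it in storage. The \emph{budget model} of Wu, Li and Gan \cite{WLG21} describes this situation. Goods have sizes, agents have budgets, and unassigned goods go to a \emph{charity}. An agent compares her bundle with those parts of another bundle, or of the charity, that fit her own budget. When sizes as well as values depend on the agent, one speaks of \emph{generalized assignment constraints}.

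Fairness alone is well understood in this model. Barman, Khan, Shyam and Sreenivas \cite{BKSS22} gave a greedy \EF{2} algorithm for identical valuations, and they asked about \EF{1} and about agent-specific values and sizes. They later proved that \EF{1} allocations exist under generalized assignment constraints, along with a stronger guarantee \cite{BKSS23}. Recent work addresses computation \cite{HMZ26,LT26}, and \EF{1} under budget constraints can now be achieved in polynomial time \cite{HMZ26}.

Much less is known about fairness together with efficiency, although this is the question with which the model was introduced. Wu et al.\ \cite{WLG21} showed that maximizing Nash welfare yields a \PO{} allocation that is $1/4$-approximately \EF{1}. Their factor tends to $1/2$ as the budgets grow relative to the sizes. For \emph{divisible} goods, Barman, Caragiannis and Shyam \cite{BCS26} recently showed that envy-freeness and Pareto optimality are compatible. For indivisible goods the corresponding statement is false, however many goods may be removed to eliminate envy (Section~\ref{sec:tight}). We ask how much has to be conceded to recover it.

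\medskip\noindent
{\bf Our Results and Techniques.}
A constant number of goods per agent is enough. The following hold for any number of agents under generalized assignment constraints.
\begin{itemize}
\item There is an \EF{1} and \fPO{} allocation in which every agent exceeds her budget by at most two goods (Theorem~\ref{thm:main}).
\item There is an \EF{2} and \fPO{} allocation in which every agent exceeds her budget by at most one good (Theorem~\ref{thm:one}). With no excess, \EF{k} and \PO{} are incompatible for every $k$ (Proposition~\ref{prop:tight}).
\item If the goods have equal sizes, there is a feasible \EF{1} and \fPO{} allocation, for arbitrary individual budgets (Theorem~\ref{thm:equal}).
\item If every good takes at most a $\delta$ fraction of every budget, there is a feasible allocation that is $(1-2\delta)$-\EF{1} and $(1-2\delta)$-\PO{} (Theorem~\ref{thm:large}).
\end{itemize}
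In the first two results, fairness and efficiency hold with respect to the \emph{enlarged} budgets. They are therefore not an artifact of comparing an oversized bundle with smaller alternatives. With $d$ budgets per agent, the excess in Theorem~\ref{thm:main} is $d+1$ goods. For a fixed number of agents and resources, the allocations of Theorems~\ref{thm:main}--\ref{thm:equal} can be computed in polynomial time (Theorem~\ref{thm:compute}). We do not determine whether \EF{1} is possible with a single extra good.

As in \cite{BKV18}, we certify fairness and efficiency by prices under which all bundles cost the same, up to one good. With budgets, the certificate also requires that every agent whose capacity has a positive shadow price uses all of that capacity. Thus each agent has two conditions to meet, one on price and one on size. Rounding a fractional equilibrium disturbs both, in either direction, and a single agent may hold fractions of many goods.

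We build the rounding into the market instead. An agent counts a good toward a condition only when her share of it has crossed a threshold zone above $1/2$, and each condition has its own zone. A shared good can then lie in the zone of at most one condition of one agent. After a generic perturbation, the number of shared goods is limited by the number of free parameters of the market, and there is one parameter per binding condition. These two counts match exactly (Lemma~\ref{lem:pivot}). Every shared good therefore has a majority holder who can keep it, and every condition has at most one borderline good.

\medskip\noindent
{\bf Markets and Near-Feasibility.}
Equal incomes as a route to fairness under constraints go back to Hylland and Zeckhauser \cite{HZ79}. Budish \cite{Bud11} obtains \EF{1} for general preferences from approximate equilibria, at the cost of an error in the supply of goods. Our allocations never use more goods than are available. Exceeding a capacity by a bounded number of items is a standard relaxation, used for generalized assignment by Shmoys and Tardos \cite{ST93} and for stable matching by Nguyen and Vohra \cite{NV18}.

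\medskip\noindent
{\bf Additional Related Work.}
Our use of a fixed point over welfare weights, combined with a generic perturbation, follows Mahara's proof that \EF{1} and \PO{} allocations of chores exist \cite{Mah26}. Related arguments appear in the work of Igarashi and Meunier on category constraints \cite{IM25}. Cookson, Shah and Verma \cite{CSV26} prove that \emph{balanced} \EF{1} and \fPO{} allocations exist. Theorem~\ref{thm:equal} is a counterpart for agent-specific capacities and feasible envy. Under matroid constraints, Cookson, Ebadian and Shah \cite{CES25} obtain \PO{} with $1/2$-approximate \EF{1}. See \cite{Suk21} for a survey of constraints in fair division.

\section{Notation and Preliminaries}

There are agents $[n]$, goods $[m]$, and $d\ge1$ resources. Good $g$ has value $v_a(g)\in\mathbb{Q}_{\ge0}$ and size $s_a(g)=(s_{a,1}(g),\dots,s_{a,d}(g))\in\mathbb{Q}^d_{\ge0}$ for agent $a$. Her budget is $B_a\in\mathbb{Q}^d_{>0}$. The case $d=1$ is the model of generalized assignment constraints, and the reader may keep this case in mind throughout. Values, sizes and prices extend additively to sets of goods, and linearly to fractional bundles $z\in[0,1]^m$. Vectors are compared coordinatewise.

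An \emph{allocation} $\mathcal{A}=(A_1,\dots,A_n)$ consists of disjoint sets of goods. The remaining goods form the charity $C$. A \emph{fractional allocation} consists of fractional bundles $z_1,\dots,z_n$ with $\sum_a z_{a,g}\le1$ for every good $g$.

\begin{definition}
An allocation is \emph{within budget up to $\ell$ goods} if every $A_a$ contains a set $D_a$ of at most $\ell$ goods with $s_a(A_a\setminus D_a)\le B_a$. It is \emph{feasible} if this holds with $\ell=0$. The \emph{realized budget} of agent $a$ is the coordinatewise maximum $\widehat B_a=\max\{B_a,s_a(A_a)\}$.
\end{definition}

We measure fairness and efficiency against the realized budgets. For feasible allocations this gives the usual definitions. For other allocations it is more demanding than using the original budgets.

\begin{definition}[\EF{k}]
An allocation is \emph{envy-free up to $k$ goods} if the following holds for every agent $a$. Whenever $F$ is a subset of another agent's bundle or of the charity, and $s_a(F)\le\widehat B_a$, there is a set $R\subseteq F$ with $|R|\le k$ and $v_a(A_a)\ge v_a(F\setminus R)$.
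\end{definition}

\begin{definition}[\fPO]
An allocation is \emph{fractionally Pareto optimal} if there is no fractional allocation $z$ such that $s_a(z_a)\le\widehat B_a$ and $v_a(z_a)\ge v_a(A_a)$ for all $a$, with $v_a(z_a)>v_a(A_a)$ for some $a$. Restricting $z$ to be integral gives the weaker notion \PO.
\end{definition}

For $\alpha\in(0,1]$, the notion $\alpha$-\EF{1} replaces $v_a(F\setminus R)$ by $\alpha\,v_a(F\setminus R)$ in the definition of \EF{1}. The notion $\alpha$-\fPO{} replaces $v_a(z_a)$ by $\alpha\,v_a(z_a)$ in the definition of \fPO.

Our existence proofs use one external result, Kakutani's theorem \cite{Kak41}: a correspondence from a nonempty compact convex subset of Euclidean space to itself has a fixed point if its graph is closed and its values are nonempty and convex.

\section{The Threshold Market}

This section introduces the market and derives all of our results from it. The main theorem is the following.

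\begin{theorem}\label{thm:main}
Every instance has an allocation that is \EF{1}, \fPO, and within budget up to $d+1$ goods. In particular, under generalized assignment constraints each budget is exceeded by at most two goods.
\end{theorem}

We first describe the price certificate that the market will produce.

\begin{definition}\label{def:support}
Let $\eps>0$. An allocation is \emph{$(k,\eps)$-supported} if there are weights $\lambda_a\ge0$, multipliers $\mu_a\in\mathbb{R}^d_{\ge0}$, prices $p(g)\ge0$, and sets $R_a\subseteq A_a$ with $|R_a|\le k$, such that the following hold for all $a$, $g$ and $j$.
\begin{enumerate}
\item[(S1)] $\lambda_av_a(g)-\mu_a\cdot s_a(g)\le p(g)$, with equality if $g\in A_a$. Moreover, $p(g)=0$ if $g\in C$.
\item[(S2)] If $\mu_{a,j}>0$, then $s_{a,j}(A_a)\ge B_{a,j}$.
\item[(S3)] $p(A_a\setminus R_a)\le 1\le p(A_a)+\eps\lambda_a$.
\end{enumerate}
\end{definition}

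The term $\eps\lambda_a$ acts like a private good of negligible value. It allows every agent to spend a unit income even when goods are scarce. Call $\eps>0$ \emph{small} if it is less than every positive number of the form $v_a(F)-v_a(S)$, where $a\in[n]$ and $F,S\subseteq[m]$.

\begin{proposition}\label{prop:support}
A $(k,\eps)$-supported allocation is \fPO. Moreover, for every agent $a$ and fractional bundle $z$,
\begin{equation}\label{eq:demand}
s_a(z)\le\widehat B_a\ \text{ and }\ p(z)\le1\quad\Longrightarrow\quad v_a(z)\le v_a(A_a)+\eps .
\end{equation}
If $\eps$ is small, then the allocation is \EF{k}.
\end{proposition}

\begin{proof}
Conditions (S1) and (S2) give
\begin{equation}\label{eq:own}
\lambda_av_a(A_a)=p(A_a)+\mu_a\cdot s_a(A_a)=p(A_a)+\mu_a\cdot\widehat B_a .
\end{equation}
With (S3) this yields $\lambda_a(v_a(A_a)+\eps)\ge1$, so $\lambda_a>0$.

Let $z$ be a fractional allocation with $s_a(z_a)\le\widehat B_a$ for all $a$. The goods in the charity have price zero, so (S1) and \eqref{eq:own} give
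\[
\sum_a\lambda_av_a(z_a)\le\sum_a\bigl(p(z_a)+\mu_a\cdot\widehat B_a\bigr)\le p([m])+\sum_a\mu_a\cdot\widehat B_a=\sum_a\lambda_av_a(A_a).
\]
All weights are positive, and hence the allocation is \fPO.

Next let $z$ satisfy the hypothesis of \eqref{eq:demand}. By (S1), (S3) and \eqref{eq:own},
\[
\lambda_av_a(z)\le 1+\mu_a\cdot\widehat B_a\le p(A_a)+\eps\lambda_a+\mu_a\cdot\widehat B_a=\lambda_a\bigl(v_a(A_a)+\eps\bigr).
\]
This proves \eqref{eq:demand}.

Finally, suppose $s_a(F)\le\widehat B_a$. If $F\subseteq A_b$, then $p(F\setminus R_b)\le1$ by (S3). If $F\subseteq C$, then $p(F)=0$. Apply \eqref{eq:demand} to $F\setminus R_b$ or to $F$, respectively. When $\eps$ is small, the additive term can be dropped, which gives \EF{k}.
\end{proof}

Thus the removed goods $R_b$ are the same for all observers, and nobody envies the charity at all. We now define the market for a fixed $\eps>0$.

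\medskip\noindent
{\bf Bids and prices.}
Put $\Lambda=2/\eps$. Choose $M>0$ such that $M s_{a,j}(g)>\Lambda v_a(g)+1$ whenever $s_{a,j}(g)>0$. The parameters of the market are
\[
y=(\lambda,\mu)\in Y=[0,\Lambda]^n\times[0,M]^{nd}.
\]
A \emph{perturbation} $\eta$ consists of numbers $\eta_{a,g}\in(0,1/m)$ for $a\in[n]$ and $g\in\{0,1,\dots,m\}$. Agent $a$ has income $1+\eta_{a,0}$, and her bid for good $g$ is
\[
b_{a,g}(y)=\lambda_av_a(g)-\mu_a\cdot s_a(g)+\eta_{a,g}.
\]
The charity is bidder $0$ and always bids $b_{0,g}=0$. The price of $g$ is the highest bid, $p(g)=\max_{0\le a\le n}b_{a,g}(y)$. Let $X(y)$ be the set of all ways to share each good among its highest bidders. That is, $x\in X(y)$ if $x\ge0$, $\sum_{a=0}^nx_{a,g}=1$ for every $g$, and $x_{a,g}>0$ only when $b_{a,g}(y)=p(g)$. We write $x_a=(x_{a,g})_{g\in[m]}$.

\medskip\noindent
{\bf Zones, spending and loads.}
For an open interval $Z=(\alpha,\beta)\subseteq(1/2,1)$, the \emph{ramp} $h_Z$ is the continuous function that equals $0$ on $[0,\alpha]$, is linear on $[\alpha,\beta]$, and equals $1$ on $[\beta,1]$. Fix pairwise disjoint open sets $Z_0,Z_1,\dots,Z_d\subseteq(1/2,1)$, called \emph{zones}, where $Z_0$ is an interval. The \emph{spending} of agent $a$ is
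\[
e_a(y,x)=\eps\lambda_a+\sum_{g}p(g)\,h_{Z_0}(x_{a,g}).
\]
For each $a$ and $j\in[d]$, fix a \emph{target} $T_{a,j}$ strictly between $B_{a,j}$ and the largest number $s_{a,j}(S)$, $S\subseteq[m]$, that is less than $B_{a,j}$. Then $T_{a,j}>0$, no set has size exactly $T_{a,j}$, and
\begin{equation}\label{eq:target}
s_{a,j}(S)\ge T_{a,j}\quad\Longrightarrow\quad s_{a,j}(S)\ge B_{a,j}.
\end{equation}
Finally, fix continuous \emph{load functions} $f_{a,j}:[0,1]^m\to\mathbb{R}$ with two properties.
\begin{enumerate}
\item[(L1)] If $s_{a,j}(z)=0$, then $f_{a,j}(z)=0$.
\item[(L2)] If no coordinate of $z$ lies in $Z_j$, then $f_{a,j}(z)\ne T_{a,j}$.
\end{enumerate}
When $Z_j$ is an interval, the \emph{standard load} $f_{a,j}(z)=\sum_gs_{a,j}(g)\,h_{Z_j}(z_g)$ has both properties. Indeed, if no coordinate lies in $Z_j$, its value is the size of a set of goods. Our theorems come from different choices of zones and loads.

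\begin{definition}
An \emph{equilibrium} for the perturbation $\eta$ is a pair $y\in Y$, $x\in X(y)$ such that, for all $a$ and $j$,
\[
e_a(y,x)=1+\eta_{a,0}\qquad\text{and}\qquad f_{a,j}(x_a)\le T_{a,j},\ \text{ with equality if }\mu_{a,j}>0.
\]
\end{definition}

\subsection{Structural Properties of the Market}

\begin{lemma}\label{lem:exist}
Every perturbation has an equilibrium.
\end{lemma}

\begin{proof}
Let $P$ be the polytope of all $x\ge0$ with $\sum_{a=0}^nx_{a,g}=1$ for every $g$. For $(y,x)\in Y\times P$, define $y'=(\lambda',\mu')\in Y$ as follows:
\begin{align*}
\lambda'_a&\ \text{ is the point of $[0,\Lambda]$ nearest to }\ \lambda_a+1+\eta_{a,0}-e_a(y,x),\\
\mu'_{a,j}&\ \text{ is the point of $[0,M]$ nearest to }\ \mu_{a,j}+f_{a,j}(x_a)-T_{a,j}.
\end{align*}
The point $y'$ depends continuously on $(y,x)$. The sets $X(y)$ are nonempty and convex, and $y\mapsto X(y)$ has a closed graph. By Kakutani's theorem, the correspondence $(y,x)\mapsto\{y'\}\times X(y)$ has a fixed point $(y,x)$.

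Suppose $\lambda_a=0$. Every good of which $a$ holds a positive share then has price $b_{a,g}(y)\le\eta_{a,g}<1/m$. Hence $e_a(y,x)<1$ and $\lambda'_a>0$, a contradiction. Suppose $\lambda_a=\Lambda$. Then $e_a(y,x)\ge2>1+\eta_{a,0}$ and $\lambda'_a<\Lambda$, again a contradiction. So $\lambda_a$ is interior, and $e_a(y,x)=1+\eta_{a,0}$.

Suppose $\mu_{a,j}=M$. Then $a$ bids a negative amount for every good with $s_{a,j}(g)>0$, so she holds no share of such a good. By (L1), $f_{a,j}(x_a)=0<T_{a,j}$, and hence $\mu'_{a,j}<M$, a contradiction. So $\mu_{a,j}<M$. The equation $\mu'_{a,j}=\mu_{a,j}$ now gives $f_{a,j}(x_a)\le T_{a,j}$, with equality when $\mu_{a,j}>0$.
\end{proof}

The perturbation serves to rule out coincidences among the bids. A \emph{system} is specified by the following data.
\begin{itemize}
\item A set $L\subseteq[n]\times[d]$. The unknowns are all the $\lambda_a$ and the $\mu_{a,j}$ with $(a,j)\in L$. The other $\mu_{a,j}$ are set to zero.
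\item A set $G\subseteq[m]$ and, for each $g\in G$, one \emph{tie equation} $b_{a,g}(y)=b_{a',g}(y)$ between two distinct bidders $a,a'\in\{0,\dots,n\}$.
\item A set $N\subseteq[n]$ and, for each $a\in N$, one \emph{income equation} $\eps\lambda_a+\sum_{g\in S_a}b_{a,g}(y)=1+\eta_{a,0}$, where $S_a\subseteq[m]$.
\end{itemize}
We call $\eta$ \emph{generic} if every system that has a real solution satisfies
\begin{equation}\label{eq:generic}
|G|+|N|\le n+|L|.
\end{equation}

\begin{lemma}\label{lem:generic}
The perturbations that are not generic lie in a finite union of affine hyperplanes.
\end{lemma}

\begin{proof}
There are finitely many systems. Fix one that violates \eqref{eq:generic}. Write each of its equations with a linear form in the unknowns on the left and an affine function of $\eta$ on the right. The linear forms do not depend on $\eta$. They outnumber the unknowns, so some nontrivial combination of them vanishes. If the system has a solution, then the same combination of the right-hand sides vanishes at $\eta$.

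It suffices to show that this combination is a nonconstant function of $\eta$. If it involves the income equation of an agent $a$, then $\eta_{a,0}$ has a nonzero coefficient, because that variable occurs in no other equation. Otherwise it involves only tie equations. These concern distinct goods, so their right-hand sides are nonzero linear forms in disjoint sets of variables, and they cannot cancel.
\end{proof}

The next lemma is the core of the argument. In an equilibrium, call a good \emph{split} if at least two bidders hold positive shares of it. For $a\in[n]$ and $j\in\{0,\dots,d\}$, call $g$ a \emph{pivot} of $(a,j)$ if $x_{a,g}\in Z_j$.

\begin{lemma}\label{lem:pivot}
In every equilibrium for a generic perturbation:
\begin{enumerate}
\item[(i)] every split good is a pivot of exactly one pair $(a,j)$;
\item[(ii)] every pair $(a,j)$ has at most one pivot;
\item[(iii)] for $j\ge1$, the pair $(a,j)$ has a pivot if and only if $\mu_{a,j}>0$.
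\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the set of split goods and let $L=\{(a,j):\mu_{a,j}>0\}$. Let $N$ be the set of agents $a$ for which $(a,0)$ has no pivot.

Each $g\in G$ has two highest bidders, so $y$ satisfies a tie equation for $g$. For $a\in N$, all the numbers $h_{Z_0}(x_{a,g})$ are $0$ or $1$. Let $S_a$ be the set of goods for which this number is $1$. Agent $a$ is a highest bidder for these goods, so $e_a(y,x)=1+\eta_{a,0}$ is an income equation. Thus $y$ solves a system with the sets $L$, $G$ and $N$, and \eqref{eq:generic} gives
\begin{equation}\label{eq:upper}
|G|\le(n-|N|)+|L|.
\end{equation}

We now bound $|G|$ from below. Every pivot is split, since $Z_j\subseteq(1/2,1)$. A good is a pivot of at most one pair, because at most one agent holds more than half of it and the zones are disjoint. Each of the $n-|N|$ pairs $(a,0)$ with $a\notin N$ has a pivot by definition. Each pair $(a,j)\in L$ satisfies $f_{a,j}(x_a)=T_{a,j}$, so it has a pivot by (L2).

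Choosing one pivot for each of these pairs gives $(n-|N|)+|L|$ distinct split goods. By \eqref{eq:upper} there are no other split goods, and hence no other pivots. All three assertions follow.
\end{proof}

Given such an equilibrium, define its \emph{rounding} by
\[
A_a=\{g:x_{a,g}>1/2\}\qquad(a\in[n]).
\]
By Lemma~\ref{lem:pivot}, the bundle $A_a$ consists of the set $I_a=\{g:x_{a,g}=1\}$ and at most one pivot from each zone. Every split good is given to an agent. Consequently, each good left for the charity has $x_{0,g}=1$ and price zero. Also, every ramp vanishes at $x_{a,g}$ when $g\notin A_a$.

It remains to remove the perturbation. Call an equilibrium \emph{$(k,\ell)$-good} if
\begin{enumerate}
\item[(G1)] its rounding is within budget up to $\ell$ goods;
\item[(G2)] $s_{a,j}(A_a)\ge B_{a,j}$ whenever $\mu_{a,j}>0$; and
\item[(G3)] each $A_a$ contains a set $R_a$ of at most $k$ goods such that $h_{Z_0}(x_{a,g})=1$ for all $g\in A_a\setminus R_a$.
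\end{enumerate}

\begin{lemma}\label{lem:limit}
Suppose that, for the chosen zones and loads, all equilibria for generic perturbations are $(k,\ell)$-good. Take any sequence of generic perturbations tending to zero, and an equilibrium for each. Then some allocation that is the rounding of infinitely many of these equilibria is $(k,\eps)$-supported and within budget up to $\ell$ goods. In particular, such an allocation exists.
\end{lemma}

\begin{proof}
Sequences as described exist by Lemmas~\ref{lem:exist} and~\ref{lem:generic}. There are finitely many possibilities for the sets $A_a$ and $R_a$, and the compact set $Y$ does not depend on $\eta$. Pass to a subsequence along which these sets are constant and $y$ converges. The bids and prices then converge as well.

Along the subsequence, each agent is a highest bidder for all goods in her bundle, and the goods in the charity have price zero. In the limit this is (S1). If the limit of $\mu_{a,j}$ is positive, then $\mu_{a,j}$ is eventually positive, so (G2) gives (S2). Finally, (G3) and the definition of spending give
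\[
p(A_a\setminus R_a)\ \le\ e_a(y,x)=1+\eta_{a,0}\ \le\ p(A_a)+\eps\lambda_a .
\]
In the limit this is (S3). The assertion about budgets is (G1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Take $Z_0,Z_1,\dots,Z_d$ to be disjoint open intervals in $(1/2,1)$, with $Z_0$ \emph{below} all the others, and use the standard loads. We show that every equilibrium for a generic perturbation is $(1,d+1)$-good.

Fix an agent $a$. Every ramp equals $1$ on the goods of $I_a$ and vanishes outside $A_a$. Therefore, for each $j\in[d]$,
\begin{equation}\label{eq:sandwich}
s_{a,j}(I_a)\ \le\ f_{a,j}(x_a)\ \le\ s_{a,j}(A_a).
\end{equation}
Since $f_{a,j}(x_a)\le T_{a,j}<B_{a,j}$, the set $I_a$ fits the budget. By Lemma~\ref{lem:pivot}, $A_a\setminus I_a$ has at most $d+1$ goods. This proves (G1).

If $\mu_{a,j}>0$, then $f_{a,j}(x_a)=T_{a,j}$. So \eqref{eq:sandwich} and \eqref{eq:target} give (G2).

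Let $R_a$ consist of the pivot of $(a,0)$, if there is one, and let it be empty otherwise. For any other good $g\in A_a$, the share $x_{a,g}$ is either $1$ or lies in a zone above $Z_0$. In both cases $h_{Z_0}(x_{a,g})=1$. This proves (G3) with $k=1$.

By Lemma~\ref{lem:limit}, for every $\eps>0$ there is a $(1,\eps)$-supported allocation that is within budget up to $d+1$ goods. Choosing $\eps$ small and applying Proposition~\ref{prop:support} completes the proof. \qed

\subsection{Fair Division with One Extra Good}

Reversing the order of the zones trades fairness for feasibility.

\begin{theorem}\label{thm:one}
Every instance has an allocation that is \EF{(d+1)}, \fPO, and within budget up to $d$ goods. In particular, under generalized assignment constraints there is an \EF{2} and \fPO{} allocation in which each budget is exceeded by at most one good.
\end{theorem}

\begin{proof}
Use intervals and standard loads as before, but place $Z_0$ \emph{above} the other zones. Consider an equilibrium for a generic perturbation and an agent $a$.

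Let $D_a$ be the set of pivots of the pairs $(a,1),\dots,(a,d)$, so that $|D_a|\le d$. For $g\in A_a\setminus D_a$, the share $x_{a,g}$ is $1$ or lies in $Z_0$. Hence $h_{Z_j}(x_{a,g})=1$ for every $j\ge1$. It follows that $s_{a,j}(A_a\setminus D_a)\le f_{a,j}(x_a)<B_{a,j}$, which is (G1) with $\ell=d$.

Condition (G2) follows from \eqref{eq:sandwich} and \eqref{eq:target} as before. Condition (G3) holds with $R_a=A_a\setminus I_a$ and $k=d+1$. Now apply Lemma~\ref{lem:limit} and Proposition~\ref{prop:support} with a small $\eps$.
\end{proof}

\subsection{Fair Division of Equal-Sized Goods}

Let $d=1$, and suppose that each agent assigns the same positive size to all goods. Her budget then limits only the number of goods she receives. We may set aside agents who cannot receive any good, and describe the instance by unit sizes and positive integer budgets. In this case a different load function eliminates the excess.

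\begin{theorem}\label{thm:equal}
If $d=1$, all sizes equal $1$, and the budgets are positive integers, then there is a feasible allocation that is \EF{1} and \fPO.
\end{theorem}

\begin{proof}
We omit the resource index. Choose disjoint open intervals $Z^-$, $Z_0$, $Z^+$ in $(1/2,1)$, in increasing order, and put $Z_1=Z^-\cup Z^+$. Write $h^-$ and $h^+$ for the ramps of $Z^-$ and $Z^+$, so that $h^-\ge h^+$. Set $T_a=B_a-1/2$ and
\[
f_a(z)=\sum_gh^+(z_g)+\min\Bigl\{1,\ \sum_g\bigl(h^-(z_g)-h^+(z_g)\bigr)\Bigr\}.
\]
This function is continuous and vanishes at $0$. It is an integer whenever no coordinate lies in $Z_1$. So it satisfies (L1) and (L2).

We show that every equilibrium for a generic perturbation is $(1,0)$-good. Fix an agent $a$. Let $g_0$ and $g_1$ denote the pivots of $(a,0)$ and $(a,1)$, when they exist. Note that $h^-(x_{a,g_0})=1$ and $h^+(x_{a,g_0})=0$.

\medskip\noindent
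Case 1: $g_1$ does not exist. Then $\mu_a=0$ by Lemma~\ref{lem:pivot}, and $|A_a|=f_a(x_a)\le T_a<B_a$. Take $R_a=A_a\setminus I_a$, which has at most one element.

\medskip\noindent
In the remaining cases $\mu_a>0$, so $f_a(x_a)=B_a-1/2$. In particular, the load is not an integer.

\medskip\noindent
Case 2: both $g_0$ and $g_1$ exist. The good $g_0$ makes the minimum equal to $1$, so
\[
f_a(x_a)=|I_a|+1+h^+(x_{a,g_1}).
\]
This forces $x_{a,g_1}\in Z^+$ and $|A_a|=|I_a|+2=B_a$. Since $Z^+$ lies above $Z_0$, condition (G3) holds with $R_a=\{g_0\}$.

\medskip\noindent
Case 3: $g_1$ exists and $g_0$ does not. Then $f_a(x_a)=|I_a|+h^-(x_{a,g_1})$, which forces $|A_a|=|I_a|+1=B_a$. Condition (G3) holds with $R_a=\{g_1\}$.

\medskip
In every case $|R_a|\le1$ and $|A_a|\le B_a$, with equality when $\mu_a>0$. Lemma~\ref{lem:limit} and Proposition~\ref{prop:support}, with a small $\eps$, complete the proof.
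\end{proof}

\subsection{Fair Division with Large Budgets}

When the goods are small, we can reserve room for the extra goods in advance. For $d=1$, the factor below tends to $1$ as $\delta\to0$. The factor for maximum Nash welfare in \cite{WLG21} tends to $1/2$, though it comes with exact Pareto optimality.

\begin{theorem}\label{thm:large}
Suppose that $s_a(g)\le\delta B_a$ for all $a$ and $g$, where $\delta<1/(d+1)$ is rational. Put $\alpha=1-(d+1)\delta$. Then there is a feasible allocation that is $\alpha$-\EF{1} and $\alpha$-\fPO.
\end{theorem}

\begin{proof}
Choose $\eps>0$ smaller than every positive number of the form $\alpha v_a(F)-v_a(S)$. Apply Section~\ref{sec:proof} to the instance with budgets $\alpha B_a$. It gives a $(1,\eps)$-supported allocation for that instance, with
\[
s_a(A_a)\le\alpha B_a+(d+1)\delta B_a=B_a .
\]
The allocation is therefore feasible for the original budgets.

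If a fractional allocation $z$ respects the budgets $B_a$, then $\alpha z$ respects the budgets $\alpha B_a$. By Proposition~\ref{prop:support}, $\alpha z$ does not dominate $\mathcal{A}$. This is $\alpha$-\fPO.

Now let $F\subseteq A_b$ satisfy $s_a(F)\le B_a$. The fractional bundle consisting of an $\alpha$ share of each good in $F\setminus R_b$ has size at most $\alpha B_a$ and price at most $1$. By \eqref{eq:demand} and the choice of $\eps$, we get $\alpha v_a(F\setminus R_b)\le v_a(A_a)$. The same argument applies to subsets of the charity, with no good removed.
\end{proof}

\subsection{Computation for a Fixed Number of Agents}

\begin{theorem}\label{thm:compute}
For fixed $n$ and $d$, the allocations in Theorems~\ref{thm:main}, \ref{thm:one} and~\ref{thm:equal} can be computed in polynomial time.
\end{theorem}

\begin{proof}
Scale the values to be integers, so that $\eps=1/2$ is small. Give the coordinates of $\eta$ the values $t,t^2,t^3,\dots$, in any fixed order. A nonconstant affine function of $\eta$ becomes a nonzero polynomial in $t$. So, by Lemma~\ref{lem:generic}, $\eta$ is generic for all sufficiently small $t>0$.

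Consider the arrangement in $\mathbb{R}^{(d+1)n}$ of the $O(n^2m)$ hyperplanes $b_{a,g}(y)=b_{a',g}(y)$. The dimension is fixed, so the arrangement has polynomially many faces, and they can be enumerated in polynomial time \cite{EOS86}. Its combinatorial structure is determined by the signs of determinants of bounded order, which are polynomials in $t$. For all sufficiently small $t$, each sign is that of the lowest nonzero coefficient. We can therefore enumerate, symbolically, the faces of the one arrangement type that occurs for all sufficiently small $t$.

On each face, the set of highest bidders for every good is constant. By \eqref{eq:generic}, at most $(d+1)n$ goods have more than one highest bidder. Hence each face gives a bounded number of allocations in which every good goes to a highest bidder. Collect all of these allocations in a list of polynomial length. For sufficiently small $t$, the list contains the rounding of every equilibrium. By Lemma~\ref{lem:limit}, it contains a $(k,\eps)$-supported allocation that is within budget up to $\ell$ goods, for the pair $(k,\ell)$ in the relevant theorem.

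To recognize such an allocation, try all choices of the sets $R_a$ and $D_a$. There are polynomially many. Once the allocation and the sets $R_a$ are fixed, conditions (S1)--(S3) form a linear program in $(\lambda,\mu,p)$. Here (S2) simply sets $\mu_{a,j}=0$ whenever $s_{a,j}(A_a)<B_{a,j}$. Any allocation that passes these tests has the required properties, by Proposition~\ref{prop:support}.
\end{proof}

\subsection{Necessity of Extra Goods}\label{sec:tight}

The excess in Theorems~\ref{thm:main} and~\ref{thm:one} cannot be reduced to zero. This is so even in the setting of \cite{BKSS22}, where valuations are identical and sizes are common to all agents.

\begin{proposition}\label{prop:tight}
For every $k\ge1$, there is an instance with $d=1$, two agents, identical valuations and common sizes in which no feasible allocation is both \EF{k} and \PO.
\end{proposition}

\begin{proof}
The budgets are $B_1=10k$ and $B_2=5k$, and the goods are as follows.
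\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Good & Number of copies & Size & Value\\
\hline
large & $1$ & $10k$ & $3k$\\
\hline
small & $5k$ & $1$ & $1$\\
\hline
\end{tabular}
\end{center}
Let $\mathcal{A}^*$ give the large good to agent $1$ and all small goods to agent $2$. This allocation is feasible, and the agents receive values $3k$ and $5k$. Consider any feasible \PO{} allocation.

If agent $1$ holds the large good, she has no room for anything else. Pareto optimality then forces the allocation to be $\mathcal{A}^*$. The bundle of agent $2$ fits the budget of agent $1$, and it is still worth $4k>3k$ after $k$ goods are removed.

Otherwise the large good is unassigned, because it does not fit the budget of agent $2$. Let agent $1$ hold $q$ small goods. If $q\le3k$, then $\mathcal{A}^*$ dominates the allocation. So $q\ge3k+1$, and agent $2$ has value at most $2k-1$. The bundle of agent $1$ fits the budget of agent $2$, and it is worth at least $2k+1$ after $k$ goods are removed.

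In both cases \EF{k} fails.
\end{proof}

\section{Conclusion and Future Work}

Under budget constraints, exact feasibility, \EF{k} and Pareto optimality cannot all be guaranteed. We have shown that two extra goods per agent restore both \EF{1} and fractional Pareto optimality, for arbitrary additive valuations and agent-specific sizes. For a single budget per agent, our results determine whether \EF{k} and \PO{} can be guaranteed with $\ell$ extra goods for every $k\ge1$ and $\ell\ge0$, except for $k=\ell=1$. The answer is no when $\ell=0$, and yes when $\ell\ge1$ and $k+\ell\ge3$. The remaining case is open.

We also leave open how the necessary excess grows with the number of resources, and the complexity of finding these allocations when the number of agents is part of the input.

\end{document}
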